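\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\g{{\mathfrak g}}
\def\fa{{\mathfrak a}}
\def\so{{\mathfrak{so}}}
\def\su{{\mathfrak{su}}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Siegel--Weil theorems for all dual pairs of type $D_4\times D_4$ in isotropic $E_8$}
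\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\times S$ be a dual pair of type $D_4\times D_4$ in an isotropic group of type $E_8$ over a number field. We compute the theta lift of the trivial representation from $S$ to $G$, with no further hypothesis on the field or the groups. Up to a constant function, the regularized lift is a sum of degenerate Eisenstein series, one for each class of rational parabolic subgroups of $G$ that are maximal over the algebraic closure.

For quasi-split $G$ we also decide when the constant can be removed. If the $E_8$ is not split, the theta integral converges and is exactly the Heisenberg Eisenstein series. If it is split, up to four Eisenstein series occur, and their inducing sections do not determine the constant. Pollack proved the formula modulo constants over $\Q$, for $G$ quasi-split and $S(\R)$ compact in quaternionic $E_8$. Our proof is different, and rests on a growth estimate and one identity between Hecke operators.
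\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\theta$ be a vector in an automorphic minimal representation, and let $G\times S$ be a dual pair in the ambient group. Averaging $\theta(gh)$ over the automorphic quotient of $S$ produces an automorphic function of $g$. A Siegel--Weil formula expresses this function through Eisenstein series. For classical pairs, Weil \cite{Wei65} proved such a formula in a convergent range. Kudla and Rallis \cite{KR94} regularized the divergent integrals, and Gan, Qiu and Takeda \cite{GQT14} proved the second term identity, which holds modulo residual forms. Formulas for various exceptional pairs are due to Gan \cite{Gan00b,Gan11}, Gan--Savin \cite{GS20} and Shan \cite{Sha25}.

This paper concerns pairs of type $D_4\times D_4$ in $E_8$. Weissman \cite{Wei06} studied one such pair as an octonionic analogue of the Jacquet--Langlands correspondence, and predicted a Siegel--Weil formula for it. Pollack \cite[Theorem 1.1.1]{Pol23} proved the formula for a family of pairs $G_E\times S_E$. In his theorem the ground field is $\Q$, the $E_8$ is quaternionic, $E$ is a totally real cubic \'etale algebra, and $S_E(\R)$ is compact. The lift is then a Heisenberg Eisenstein series. He obtains an exact identity on the lowest $K$-type, and an identity modulo constants for general vectors.

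We remove all of these hypotheses. In general the theta integral diverges, and the Heisenberg series is only one term of the answer.

\subsection{Statement of results}
Let $F$ be a number field with adele ring $\A$. For a semisimple $F$-group $X$, we give $[X]=X(F)\backslash X(\A)$ its invariant probability measure. Let $J$ be an Albert algebra over $F$ and $G_J$ the associated group of type $E_8$. Every isotropic form of $E_8$ arises in this way. Let $\Pi\subseteq\cA(G_J)$ be the automorphic minimal representation (section \ref{sec:min}). Let $G$ and $S$ be simply connected $F$-groups of absolute type $D_4$, with a homomorphism $G\times S\to G_J$ of finite kernel. A cubic \'etale subalgebra $E\subseteq J$ gives such a pair $G_E\times S_E$, with $G_E$ quasi-split.

Write $\cQ(G)$ for the set of standard $F$-parabolic subgroups of $G$ that are maximal over $\overline F$. Thus $\cQ(G_E)$ has one, two or four elements, according as $E$ is a product of one, two or three fields. For $Q\in\cQ(G)$ and $\theta\in\Pi$, we extract from a constant term of $\theta$ a section
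\[f_Q(\theta)\in\Ind_{Q(\A)}^{G(\A)}(\delta_Q).\]
(Induction is unnormalized.) The constant term is taken along a parabolic subgroup of $G_J$ whose Levi subgroup has type $E_7$ if $Q$ is the Heisenberg parabolic, and type $D_7$ otherwise. Extend $f_Q(\theta)$ to a flat section of $\Ind(\delta_Q^s)$, and let $\cE_Q(g,\theta,s)$ be its Eisenstein series. At $s=1$ this series has at most a simple pole, with constant residue. Let $\cE_Q(g,\theta)$ be the coefficient of $(s-1)^0$ in its Laurent expansion, and set
\[\cE_G(g,\theta)=\sum_{Q\in\cQ(G)}\cE_Q(g,\theta).\]
Define $\cE_S(h,\theta)$ in the same way. It is $0$ if $S$ is anisotropic.

\begin{theorem}[See subsection \ref{subsec:general}]\label{thm:A}
For every $\theta\in\Pi$ there is a constant $c(\theta)$ such that
\begin{align*}
\int_{[S]}\bigl(\theta(gh)-\cE_S(h,\theta)\bigr)\,dh&=\cE_G(g,\theta)+c(\theta)\qquad(g\in G(\A)),\\
\int_{[G]}\bigl(\theta(gh)-\cE_G(g,\theta)\bigr)\,dg&=\cE_S(h,\theta)+c(\theta)\qquad(h\in S(\A)),
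\end{align*}
and both integrals converge absolutely. In particular, the regularized lift
\[I^{reg}(g,\theta)=\int_{[S]}\bigl(\theta(gh)-\theta(h)\bigr)\,dh\]
converges absolutely, and $I^{reg}(g,\theta)=\sum_{Q\in\cQ(G)}\cE_Q(g,\theta)$ in $\cA(G)/\mathbf 1$.
\end{theorem}

The map $I^{reg}:\Pi\to\cA(G)/\mathbf 1$ involves no choices. It is $S(\A)$-invariant and $G(\A)$-equivariant, and it agrees with the usual theta integral whenever that converges. The next two theorems say that, for quasi-split $G$, the quotient by $\mathbf 1$ can be removed if and only if $J$ is not split.

\begin{theorem}[See subsection \ref{subsec:nonsplit}]\label{thm:B}
Suppose that $J$ is not split and that $G$ is quasi-split, with Heisenberg parabolic $P$. For every $\theta\in\Pi$, the series $\cE_P(g,\theta,s)$ is regular at $s=1$, and
\[\int_{[S]}\theta(gh)\,dh=\cE_P(g,\theta,1)\]
as functions on $G(\A)$. The integral converges absolutely, even if $S$ is isotropic.
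\end{theorem}

\begin{theorem}[See subsection \ref{subsec:split}]\label{thm:C}
Suppose that $J$ is split and that $\cQ(G)\neq\emptyset$, as is the case for quasi-split $G$.
\begin{enumerate}
\item For the spherical vector $\theta^0$, the function $h\mapsto\theta^0(gh)$ is not integrable on $[S]$. Every $\cE_Q(g,\theta^0,s)$, $Q\in\cQ(G)$, has a pole at $s=1$, and the forms $\cE_Q(g,\theta^0)$ are linearly independent in $\cA(G)/\mathbf 1$.
\item There is $\theta\in\Pi$ such that $f_Q(\theta)=0$ for all $Q\in\cQ(G)\sqcup\cQ(S)$, while $\int_{[S]}\theta(gh)\,dh$ converges absolutely and equals $1$ for all $g$.
\item No $S(\A)$-invariant linear map $\Pi\to\cA(G)$ agrees with the theta integral on all vectors for which that integral converges absolutely.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:B} contains the main theorem of \cite{Pol23}. In general, $c(\theta)$ is the absolutely convergent period of $\theta-\cE_G-\cE_S$ over $[G\times S]$. We do not claim a closed formula for it in the cases where it is nonzero.

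\subsection{The method}
The argument of \cite{Pol23}, which follows \cite{Gan00b}, matches all constant terms by means of smaller Siegel--Weil theorems, and then excludes a cuspidal error by means of Fourier coefficients. We match only the terms that fail to be integrable. This shows that $\theta-\cE_G-\cE_S$ lies in $L^1([G\times S])$. We then prove that one Hecke operator of $G$ and the corresponding operator of $S$ have the same effect on $\theta$. It follows that the error in the formula is an integrable harmonic function, and such a function is constant.

Deducing Siegel's formula from a commutation relation for Hecke operators is a classical idea, going back to Eichler and Andrianov; see \cite[Kapitel IV]{Fre83}. Commutation relations for exceptional pairs with a $G_2$ factor were proved by Savin and Woodbury \cite{SW15}. Ichino \cite{Ich01} used Hecke operators to regularize classical theta integrals.

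\section{Group theory}\label{sec:groups}
This section fixes notation for the groups, and proves the inequality that governs the growth of theta functions on $G\times S$.

\subsection{The group $G_J$}
Let $G_J$ be the group whose Lie algebra is the algebra $\g(J)$ recalled in \cite[\S2.3]{Pol23}. An Albert algebra over a number field is reduced, so $J$ has a coordinate octonion algebra. Let $\Sigma$ be the set of real places at which that algebra is a division algebra. Then $G_J$ is split over $F_v$ for $v\notin\Sigma$, and $G_J(F_v)=E_{8,4}$ for $v\in\Sigma$. If $\Sigma=\emptyset$, then $J$ and $G_J$ are split. Otherwise $G_J$ has rational root system $F_4$, with long roots of multiplicity $1$ and short roots of multiplicity $8$. Any set of real places occurs as $\Sigma$. By the Hasse principle \cite[Chapter 6]{PR94}, the $G_J$ therefore exhaust the isotropic forms of $E_8$.

We identify characters and cocharacters of a maximal torus of $G_J$ through the inner product for which the roots have norm $(\alpha,\alpha)=2$. Let $W$ be the absolute Weyl group. Given a positive system, we number the simple roots $\alpha_i$ and fundamental weights $\omega_i$ as in Bourbaki, and put $\rho=\sum\omega_i$. The weights $\omega_8,\omega_1,\omega_2$ have norms $2,4,8$. The first two are the only dominant lattice vectors of norms $2$ and $4$. The Heisenberg parabolic $P_J$ belongs to $\omega_8$. We write $\nu$ for its character $\omega_8$, so that $\delta_{P_J}=|\nu|^{29}$.

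\subsection{Dual pairs}\label{subsec:pairs}
Put $L=G\times S$, with $L\to G_J$ as in the introduction. In the basic example, $G_E$ has Lie algebra $\g(E)\subseteq\g(J)$ and $S_E$ is the pointwise stabilizer of $E$ in $\Aut(J)$.

Choose a minimal $F$-parabolic subgroup $P_0$ of $L$, a maximal split torus $A\subseteq P_0$, and a maximal $F$-torus $T\supseteq A$ of $L$. Order the absolute roots of $L$ compatibly with $P_0$, and let $\rho_L=\rho_G+\rho_S$ be half the sum of the positive ones. Fix maximal compact subgroups $K_G=\prod_vK_{G,v}$ and $K_S=\prod_vK_{S,v}$ for which the Iwasawa decomposition holds.

As $L$ has rank $8$, the image of $T$ is a maximal torus of $G_J$, and the roots of $L$ form a subsystem $D_4+D_4$ of $E_8$. Let $V=X_*(T_{\overline F})\otimes\R$, and let $V^+$ be the closed dominant chamber for $L$. Put $\fa=X_*(A)\otimes\R$ and $\fa^+=\fa\cap V^+$. The space $\fa$ consists of the Galois invariants in $V$.

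In the usual coordinates on either $D_4$ factor, the sum of the positive roots is $(6,4,2,0)$, and the dominant chamber is spanned by
\[(1,1,0,0),\qquad(2,0,0,0),\qquad(1,1,1,1),\qquad(1,1,1,-1).\]
We call the resulting eight lattice vectors $\xi$ the \emph{edges} of $V^+$. Set $\mu_\xi=5\xi$ if $\xi$ has norm $2$, and $\mu_\xi=3\xi$ if $\xi$ has norm $4$. Then $\mu_\xi$ is the sum of the roots of $L$ that are positive on $\xi$, and
\begin{equation}\label{eq:edges}
(2\rho_L,\xi)=(\mu_\xi,\xi)=\begin{cases}10&\text{if }(\xi,\xi)=2,\\12&\text{if }(\xi,\xi)=4.\end{cases}
\end{equation}
The edges that lie in $\fa$ correspond to the elements $Q$ of $\cQ(G)\sqcup\cQ(S)$. We write $\xi_Q$ for the edge of $Q$, so that $\delta_Q=|\mu_{\xi_Q}|$. The Heisenberg parabolics are those for which $\xi_Q$ has norm $2$.

\begin{lemma}\label{lem:ineq}
Let $\mu$ be $W$-conjugate to $5\omega_8$, $3\omega_1$ or $2\omega_2$, and let $0\neq H\in V^+$. Then $(\mu,H)\le(2\rho_L,H)$. If equality holds, then $H$ is a positive multiple of an edge.
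\end{lemma}
\begin{proof}
The three weights have norms $50$, $36$ and $32$. If $\xi$ is an edge of norm $2$, Cauchy--Schwarz gives $(\mu,\xi)\le10$, with equality only for $\mu=5\xi$. Now let $\xi$ have norm $4$. For the last two orbits, Cauchy--Schwarz gives $(\mu,\xi)\le12$, with equality only for $\mu=3\xi$. In the first orbit $\mu=5\beta$ for a root $\beta$. The integer $(\beta,\xi)$ is at most $\sqrt8$, so $(\mu,\xi)\le10$.

By \eqref{eq:edges}, the inequality holds on every edge $\xi$, and is strict unless $\mu=\mu_\xi$. The eight vectors $\mu_\xi$ are distinct, so it is strict on all edges but at most one. Now write $H$ as a non-negative combination of the edges.
\end{proof}

\section{General facts about automorphic forms}\label{sec:general}
We need two general lemmas. Our automorphic forms are smooth and of uniform moderate growth, but need not be $K_\infty$-finite. Thus the whole adelic group acts on them by right translation.

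\subsection{Growth near a ray}\label{subsec:ray}
Let $X$ be $L$ or $G_J$. For $H\in\fa$, let $e^H\in A(\A)$ be the usual element, diagonally embedded at the archimedean places, with $|\chi(e^H)|=e^{(\chi,H)}$ for all $\chi\in X^*(A)$. Let $R(H)$ be the $F$-parabolic subgroup of $X$ whose roots are those that are non-negative on $H$.

Let $\varphi\in\cA(X)$ and $R=R(H)$. The constant term $\varphi_R$ is finite under left translation by the adelic points of the center of the Levi subgroup \cite[I.3.2]{MW95}. So it is uniquely a finite sum
\[\varphi_R=\sum_{b\in\R}\varphi_{H,b},\]
where $t\mapsto\varphi_{H,b}(e^{tH}x)$ is an exponential polynomial whose exponents have real part $b$. Each $\varphi_{H,b}$ is a linear combination of left translates of $\varphi_R$. The map $\varphi\mapsto\varphi_{H,b}$ commutes with right translation. We call $b$ an \emph{$H$-exponent} of $\varphi$ if $\varphi_{H,b}\neq0$.

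\begin{lemma}\label{lem:ray}
Let $H_0\in\fa$ be a unit vector, and suppose that every $H_0$-exponent of $\varphi$ is at most $b$. There are $\epsilon>0$ and an open cone in $\fa$ around $H_0$ on which
\[\bigl|(\varphi-\varphi_{H_0,b})(e^Hx)\bigr|\ll e^{(b-\epsilon)|H|},\]
uniformly for $x$ in compact subsets of $X(\A)$.
\end{lemma}
\begin{proof}
Put $R=R(H_0)$, and enlarge the image of $A$ to a maximal split torus of $X$. If the cone is narrow, every closed Weyl chamber that meets it contains $H_0$. Moreover $\alpha(H)\gg|H|$ on the cone, for every root $\alpha$ in the unipotent radical of $R$. Apply the approximation by constant terms \cite[Lemma I.2.10]{MW95} to each maximal parabolic containing $R$ in turn. This gives $(\varphi-\varphi_R)(e^Hx)\ll e^{-N|H|}$ for every $N$.

Let $b'<b$. We may write $\varphi_{H_0,b'}(e^{tH_0}y)$ as a finite sum $\sum_jp_j(t)\psi_j(y)$. Here the $\psi_j$ have moderate growth, and the $p_j$ are exponential polynomials with exponents of real part $b'$. On a narrow cone, $H=|H|H_0+H'$ with $|H'|\le\eta|H|$ and $\eta$ small. Hence
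\[\varphi_{H_0,b'}(e^Hx)\ll(1+|H|)^me^{(b'+C\eta)|H|},\]
with $m$ and $C$ independent of $\eta$. Taking $\eta$ small enough proves the lemma.
\end{proof}

\subsection{Harmonic functions}\label{subsec:harmonic}
Let $v$ be a finite place at which $G$ is split and $K_{G,v}$ is the group of integral points of a Chevalley model. Let $\varpi$ be a uniformizer. For a root $\alpha$ of $G$, put $t_\alpha=\alpha^\vee(\varpi^{-1})$. On the $K_{G,v}$-fixed vectors of any smooth representation, define
\[\tau_G\,\phi=\int_{K_{G,v}}kt_\alpha\phi\,dk.\]
Compact groups always have volume $1$. The operator $\tau_G$ is a finite average of translations, and it does not depend on $\alpha$. We define $\tau_S$ in the same way.

\begin{lemma}\label{lem:liouville}
Let $D$ be a continuous integrable function on $[G]$, fixed by $K_{G,v}$ and by $\tau_G$. Then $D$ is constant.
\end{lemma}
\begin{proof}
We may assume that $D$ is real. Put $\psi(y)=\sqrt{1+y^2}$. By convexity, $\psi(D)=\psi(\tau_GD)\le\tau_G\psi(D)$. The two sides are continuous and have the same finite integral, so they are equal. As $\psi$ is strictly convex, $D(gx)=D(g)$ for all $g\in G(\A)$ and $x\in K_{G,v}t_\alpha K_{G,v}$.

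The coroots generate the cocharacter lattice of $G$. By the Cartan decomposition, this double coset therefore generates $G(F_v)$. So $D$ is constant on $G(F)G(F_v)$, which is dense in $G(\A)$ by strong approximation \cite[Theorem 7.12]{PR94}.
\end{proof}

Let $Q$ be a maximal parabolic subgroup of $G$ over $F_v$. Extend $\delta_Q$ to a right $K_{G,v}$-invariant function on $G(F_v)$. The eigenvalue of $\tau_G$ on the spherical vector of $\Ind_Q^G(\delta_Q^s)$ is
\[\lambda_Q(s)=\int_{K_{G,v}}\delta_Q(kt_\alpha)^s\,dk.\]
This function is strictly convex on $\R$, and $\lambda_Q(0)=1$. Integration over $K_{G,v}$ is an invariant functional on $\Ind_Q^G(\delta_Q)$. Consequently
\begin{equation}\label{eq:lambda}
\lambda_Q(1)=1,\qquad\kappa_Q:=\lambda_Q'(1)>0.
\end{equation}

\section{The automorphic minimal representation}\label{sec:min}
In this section we recall the local minimal representations, realize their product automorphically, and isolate the leading parts of the constant terms.

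\subsection{The split places}\label{subsec:padic}
Put $I_v(s)=\Ind_{P_J(F_v)}^{G_J(F_v)}(|\nu|^s)$. For $v\notin\Sigma$, the minimal representation $\Pi_v$ is the irreducible spherical constituent of $I_v(5)$. At a finite place we use two known facts.
\begin{enumerate}
\item The spherical vector of $I_v(5)$ generates $\Pi_v$ \cite[Proposition 3.2]{Gan00a}.
\item The Iwahori-fixed vectors of $\Pi_v$ form the $9$-dimensional reflection representation of the affine Hecke algebra. Its restriction to the finite Hecke algebra is the sum of the trivial character and the $8$-dimensional reflection representation. See \cite{Lus83}, \cite{Sav96} and \cite[\S8]{GS05}.
\end{enumerate}
The exponents of $\Pi_v$ are also known \cite[\S8]{GS05}. We derive them in the form that we need.

\begin{lemma}\label{lem:exponents}
Let $v$ be finite. The characters in the unnormalized Jacquet module of $\Pi_v$ along a Borel subgroup are the $|\mu|$, with $\mu$ in the following list:
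\begin{gather*}
5\omega_8,\quad5\omega_8-4\alpha_8,\quad5\omega_8-4\alpha_8-3\alpha_7,\quad5\omega_8-4\alpha_8-3\alpha_7-2\alpha_6,\\
3\omega_1,\quad3\omega_1-2\alpha_1,\quad2\omega_2,\quad2\omega_2-\alpha_2.
\end{gather*}
The last has multiplicity two, and the others have multiplicity one.
\end{lemma}
\begin{proof}
The last weight is $\omega_4$. The fourth, sixth and seventh are $\omega_4+\alpha_j$ for $j=5,3,2$. Let $s_j$ denote the simple reflections. The weight $\lambda=\omega_4-\rho$ is antidominant, and $s_8s_7s_6s_5\lambda=5\omega_8-\rho$. So $\lambda$ is a normalized exponent of the spherical representation $\Pi_v$.

For $j=2,3,5$, consider the Levi subgroup of type $A_2$ with simple roots $\alpha_4,\alpha_j$. On these roots $\lambda$ takes the values $0,-1$. By the theory for $\GL_3$ \cite{Zel80}, an irreducible representation of this Levi subgroup with exponent $\lambda$ has exponents $\lambda,\lambda,s_j\lambda$. Thus $\omega_4$ occurs twice, and each $\omega_4+\alpha_j$ occurs.

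If $\mu$ occurs and $(\mu-\rho,\alpha_j)=-m$ with $m\ge2$, the rank one principal series is irreducible, so $\mu+m\alpha_j$ occurs as well. This lets us add $2\alpha_6$, $3\alpha_7$, $4\alpha_8$ in turn to $\omega_4+\alpha_5$, and add $2\alpha_1$ to $\omega_4+\alpha_3$. We have found nine exponents, and by fact (2) there are no more.
\end{proof}

\subsection{The quaternionic places}
For $v\in\Sigma$, let $\Pi_v$ be the minimal representation of $E_{8,4}$ of Gross and Wallach \cite{GW94}. A maximal compact subgroup has Lie algebra $\su_2\oplus\mathfrak e_7$, and the $K$-types of $\Pi_v$ are
\begin{equation}\label{eq:Ktypes}
\Sym^{n+8}(\C^2)\otimes U_n\qquad(n\ge0),
\end{equation}
where $U_n$ is the $n$-th Cartan power of the $56$-dimensional representation of $\mathfrak e_7$.

\begin{lemma}\label{lem:real}
Let $v\in\Sigma$. Let $Y\subseteq E_{8,4}$ be a connected subgroup whose complexified Lie algebra comes from a root subsystem of type $D$. Suppose that $\mathrm{Lie}(Y)\simeq\so(p,q)$ with $p\ge4$ and $q\ge3$. Then a maximal compact subgroup of $Y$ fixes no nonzero vector of $\Pi_v$.
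\end{lemma}
\begin{proof}
Extend the standard Cartan involution of $\so(4,3)\subseteq\so(p,q)$ to one of $E_{8,4}$. The compact part $\so(4)\oplus\so(3)$ is a sum of three copies of $\su_2$. It suffices to show that one of them has no invariants in \eqref{eq:Ktypes}.

Place their coroots $h_1,h_2,h_3$ in the complexification of a compact Cartan subalgebra of $E_{8,4}$. The inclusion $\so_7\subseteq\mathfrak e_8$ has Dynkin index one, so the $h_i$ are orthogonal of norms $2,2,4$. The noncompact part $\C^4\otimes\C^3$ of $\so(4,3)$ has a weight with values $1,1,2$ on the $h_i$. Hence some noncompact root $\beta$ of $E_{8,4}$ has these values. Its projection to the span of the $h_i$ is $\frac12(h_1+h_2+h_3)$, which already has norm $2$. So $\beta$ equals this projection.

Let $h_0$ be the coroot of the first factor of $\su_2\oplus\mathfrak e_7$. Noncompact roots pair to $\pm1$ with $h_0$, so $(h_i,h_0)\ne0$ for some $i$. The $i$-th copy of $\su_2$ then projects isomorphically to the first factor. Thus $h_i=\pm h_0+h'$, with $h'$ in $\mathfrak e_7$ of norm at most $2$. The weights of $U_1$ have norm $3/2$ and take integer values on $h'$, so these values lie in $\{0,\pm1\}$. For this copy of $\su_2$, all highest weights in $U_n$ are therefore at most $n$, while $\Sym^{n+8}(\C^2)$ stays irreducible. The tensor product has no invariants.
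\end{proof}

\subsection{The automorphic realization}
Let $f_s=\otimes f_{v,s}$ be the flat section of $\Ind_{P_J(\A)}^{G_J(\A)}(|\nu|^s)$ defined as follows. For $v\notin\Sigma$ it is spherical. For $v\in\Sigma$ it is a nonzero coordinate of the vector-valued section $f_{\infty,4}$ of \cite[\S5.3]{Pol23}. We write $\zeta^*$ for the completed zeta function of $F$, normalized so that $\zeta^*(s)=\zeta^*(1-s)$.

\begin{proposition}\label{prop:exist}
The Eisenstein series of $f_s$ has a simple pole at $s=24$. Its residue $\theta^0$ is square-integrable and generates a representation isomorphic to $\otimes'_v\Pi_v$.
\end{proposition}
\begin{proof}
For $\Sigma=\emptyset$ this is due to Ginzburg, Rallis and Soudry \cite{GRS97}; see also \cite[Corollary 6.5]{HS23}. For $F=\Q$ and $\Sigma=\{\infty\}$ it is due to Gan \cite{Gan00a} and Gan--Savin \cite[Corollary 12.12]{GS05}. In the latter case one knows also that the long intertwining operator $M(w_0)f_s$ has a simple pole at $s=24$, whose residue generates $\otimes'\Pi_v$; see \cite[\S\S5.3, 9.4]{Pol23}. We deduce the remaining cases from this.

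The Gindikin--Karpelevich factor of $M(w_0)$ for split $E_8$ is
\[d(s)=\frac{\zeta^*(s-19)\zeta^*(s-23)\zeta^*(s-28)\zeta^*(2s-29)}{\zeta^*(s)\zeta^*(s-5)\zeta^*(s-9)\zeta^*(2s-28)}.\]
It has a simple pole at $s=24$ for every $F$. Let $d_v$ be its local factor. The result over $\Q$ says that, on $E_{8,4}$, the section $d_v(s)^{-1}M_v(w_0)f_{v,s}$ is regular at $s=24$, with value generating $\Pi_v$. This is a local statement. So for any $F$ and $\Sigma\ne\emptyset$, the section $M(w_0)f_s$ has a simple pole at $s=24$. Its residue $\bar f=\otimes\bar f_v$ is spherical outside $\Sigma$ and generates $\Pi_v$ at $v\in\Sigma$.

Take the simple roots of the rational root system $F_4$ to be
\[a_1=e_2-e_3,\quad a_2=e_3-e_4,\quad a_3=e_4,\quad a_4=\tfrac12(e_1-e_2-e_3-e_4),\]
with reflections $r_j$. Then $\nu=e_1+e_2$, the half-sum with multiplicities is $(23,6,5,4)$, and $f_{24}$ has normalized exponent $\lambda=(1,18,-5,-4)$. The constant term of the Eisenstein series along the minimal parabolic is $\sum M(w)f_s$, summed over the $w$ that keep $a_2,a_3,a_4$ positive.

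Factor $M(w)$ into rank one operators. It is regular at $s=24$ if $(\lambda,\beta)>1$ for each long root $\beta$, and $(\lambda,\beta)>4$ for each short root $\beta$, that $w$ makes negative. Such $\beta$ are among the fifteen roots in the unipotent radical of $P_J$:
\[e_1+e_2,\qquad e_i\pm e_3,\ e_i\pm e_4,\ e_i\quad(i=1,2),\qquad\tfrac12(e_1+e_2\pm e_3\pm e_4).\]
The condition fails only for $e_1$, $e_1+e_4=e_1+a_3$ and $e_1+e_3=e_1+a_2+a_3$. If $w$ makes one of these negative, it makes $e_1$ negative. It then makes the other twelve roots negative too. Indeed, eleven of them, including $e_2$, are obtained from $e_1$ by subtracting copies of $a_2,a_3,a_4$, and the twelfth is $e_1+e_2$. So $w$ has length at least $13$, and $w\in\{w_0,r_1w_0,r_2r_1w_0\}$. The corresponding exponents $w\lambda$ are
\[(-18,-1,-5,-4),\qquad(-18,-5,-1,-4),\qquad(-18,-5,-4,-1).\]

Since $(w_0\lambda,a_1)=4$ and $(r_1w_0\lambda,a_2)=3$, the operators $M(r_1)$ and $M(r_2r_1)$ converge near $w_0\lambda$. By the functional equations of the intertwining operators, the Eisenstein series has a simple pole, and $\theta^0$ has constant term
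\[\bar f+M(r_1)\bar f+M(r_2r_1)\bar f.\]
The three exponents have negative coordinates, so $\theta^0$ is square-integrable by Langlands' criterion \cite[I.4.11]{MW95}. The forms generated by $\theta^0$ are concentrated on the minimal parabolic, so they are determined by these constant terms. Hence $\theta^0$ and $\bar f$ generate isomorphic representations. At $v\notin\Sigma$ the local component is unitary and is generated by the spherical vector of $I_v(5)$, so it is $\Pi_v$.
\end{proof}

From now on, $\Pi\subseteq\cA(G_J)$ is the space of smooth vectors in the closed subrepresentation of $L^2([G_J])$ generated by $\theta^0$.

\subsection{Constant terms}\label{subsec:sections}
Let $0\ne H\in\fa$, and let $R=R(H)\subseteq G_J$. Choose a positive system of absolute roots of $G_J$ for which $H$ is dominant.

\begin{proposition}\label{prop:CT}
Let $\theta\in\Pi$.
\begin{enumerate}
\item Every $H$-exponent of $\theta$ equals $(\mu,H)$ for some $\mu$ in the list of Lemma \ref{lem:exponents}.
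\item Suppose that $H=\omega_8$ and $\mu=5\omega_8$, or that $H=\omega_1$ and $\mu=3\omega_1$. Then $f_R(\theta):=\theta_{H,(\mu,H)}$ lies in $\Ind_{R(\A)}^{G_J(\A)}(|\mu|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $R=MU$, and let $Z$ be the connected center of $M$. It is a split torus, since $G_J$ is an inner form. Decompose $\theta_R=\sum_\chi\theta_{R,\chi}$ into generalized eigenfunctions for the characters $\chi$ of $Z(F)\backslash Z(\A)$. Define the real weight $\mathrm{Re}\,\chi$ of $Z$ by $|\chi|=|\mathrm{Re}\,\chi|$. It is determined by any one local component of $\chi$, and $\theta_{H,b}$ is the sum of the terms with $(\mathrm{Re}\,\chi,H)=b$.

Let $v$ be any finite place, so that $G_J$ is split at $v$. The functional $\theta\mapsto\theta_{R,\chi}(1)$ factors through the $U(F_v)$-coinvariants of $\Pi$, which are a direct sum of copies of $(\Pi_v)_U$. It is supported on the generalized $\chi_v$-eigenspace of $Z(F_v)$. If some $\theta_{R,\chi}$ is nonzero, then so is this functional, by translation. Lemma \ref{lem:exponents} then shows that $\mathrm{Re}\,\chi$ is the restriction to $Z$ of a weight in the list. This proves (1).

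In case (2), the estimates in the proof of Lemma \ref{lem:ineq} show that $\mu$ has a strictly larger pairing with $H$ than the other two of $5\omega_8,3\omega_1,2\omega_2$. Inspection of the list shows that every other entry also has a strictly smaller pairing. The corresponding summand of $(\Pi_v)_U$ has the single exponent $\mu$, so it is the character $|\mu|$ of $M(F_v)$. Applying this to all translates of $\theta$, we find that
\[f_R(\theta)(rx)=|\mu(r)|\,f_R(\theta)(x)\]
for all $x\in G_J(\A)$, all finite $v$ and all $r\in R(F_v)$. The same identity holds for $r\in R(F)$. By real approximation \cite[Theorem 7.7]{PR94}, these elements generate a dense subgroup of $R(\A)$. This proves (2).
\end{proof}

Let $Q\in\cQ(G)$, and take $H=\xi_Q$. As $\xi_Q$ is a lattice vector of norm $2$ or $4$, we are in case (2), with $\mu=\mu_{\xi_Q}$. The parabolic $R=R(\xi_Q)$ contains the image of $Q\times S$, and $|\mu|$ restricts to $\delta_Q\otimes1$ there. Hence
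\begin{equation}\label{eq:fQ}
f_R(\theta)(gh)=f_Q(\theta)(g)\qquad\text{for a section}\quad f_Q(\theta)\in\Ind_{Q(\A)}^{G(\A)}(\delta_Q).
\end{equation}
This defines the sections of the introduction. The definition for $Q\in\cQ(S)$ is symmetric. For the Heisenberg parabolic of $G_E$ one has $R=P_J$, and $f_R(\theta)$ is the residue of the long intertwining operator. In the setting of \cite{Pol23}, $f_Q(\theta)$ is therefore the section used there.

\begin{corollary}\label{cor:thetatop}
Let $0\neq H\in\fa^+$ and $b=(2\rho_L,H)$. Every $H$-exponent of $\theta\in\Pi$ is at most $b$. The restriction of $\theta_{H,b}$ to $L(\A)$ is $f_Q(\theta)$ if $H\in\R_{>0}\xi_Q$ with $Q\in\cQ(G)\sqcup\cQ(S)$, and is $0$ otherwise.
\end{corollary}
\begin{proof}
Each weight in Lemma \ref{lem:exponents} is obtained from $5\omega_8$, $3\omega_1$ or $2\omega_2$ by subtracting simple roots, and $H$ is dominant. Apply Proposition \ref{prop:CT}, Lemma \ref{lem:ineq} and \eqref{eq:fQ}.
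\end{proof}

\subsection{Positivity in the split case}
The next lemma is needed only for Theorem \ref{thm:C}. Its proof uses a symmetrized form of the Borel Eisenstein series. This is a standard device for comparing residues; compare \cite[Chapter 6]{HS23}.

\begin{lemma}\label{lem:positive}
Suppose $J$ is split. After multiplying $\theta^0$ by a nonzero scalar, all the sections $f_Q(\theta^0)$, for $Q\in\cQ(G)\sqcup\cQ(S)$, are strictly positive functions.
\end{lemma}
\begin{proof}
Fix a Borel subgroup of $G_J$ over $F$. Each $R(\xi_Q)$ is conjugate under $G_J(F)$ to the standard parabolic $R_i$ of $\omega_i$, with $i=8$ or $1$. So it suffices to treat the two spherical sections $f_{R_i}(\theta^0)$. Write $e^\mu$ for the normalized spherical function in the representation induced from the character $|\mu|$ of the Borel subgroup. Put
\[z(x)=(x^2-1)\zeta^*(x+1),\qquad\Lambda(\lambda)=\prod_{\alpha>0}z((\lambda,\alpha)),\qquad\Psi(\lambda)=\sum_{w\in W}\Lambda(w\lambda)e^{w\lambda+\rho}.\]
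The only pole of $z$ is a simple one at $0$. It has a simple zero at $1$, and it is positive at all other integers. Also, $z(t)z(1+t)$ has a negative limit as $t\to0$. The function $\Psi$ is $W$-invariant, with at most simple poles along the root hyperplanes. Hence it is entire.

Consider the line $\lambda=s\omega_i-\rho$. If $w$ makes some $\alpha_j$ with $j\neq i$ negative, then $\Lambda(w\lambda)$ has a factor $z(1)$, and vanishes for generic $s$. For the remaining $w$, the ratio $\Lambda(w\lambda)/\Lambda(\lambda)$ is the Gindikin--Karpelevich factor. So the Eisenstein series of $f_s$ has Borel constant term $\Psi(s\omega_8-\rho)/\Lambda(s\omega_8-\rho)$. The denominator has a simple zero at $s=24$, since $E_8$ has two roots of height $23$ and one of height $24$. Thus the Borel constant term of $\theta^0$ is a nonzero multiple of
\[\Psi(24\omega_8-\rho)=\Psi(5\omega_8-\rho)=\Psi(3\omega_1-\rho).\]

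Let $(i,m)$ be $(8,5)$ or $(1,3)$, and approach $m\omega_i-\rho$ along the line $s\omega_i-\rho$. The only positive root orthogonal to $m\omega_i-\rho$ is $\beta=\alpha_4+\dots+\alpha_8$, respectively $\beta=\alpha_1+\alpha_3+\alpha_4$. The reflection in $\beta$ makes $\alpha_4$ negative, so its term vanishes on the line. The part of $\Psi(m\omega_i-\rho)$ with exponent $m\omega_i$ is therefore
\[\lim_{s\to m}\Lambda(s\omega_i-\rho)\cdot e^{m\omega_i}.\]
The only positive root that pairs to $1$ with $m\omega_i-\rho$ is $\beta-\alpha_4$. The roots $\beta$ and $\beta-\alpha_4$ contribute $z(s-m)z(s-m+1)$, and all other factors tend to positive numbers. So the limit is negative for both values of $i$, which proves the lemma.
\end{proof}

\section{A commutation relation for Hecke operators}\label{sec:hecke}
In this section we show that $\tau_G$ and $\tau_S$ agree on the spherical vector of the minimal representation. This is what one expects if the correspondence preserves Satake parameters, as in the picture of \cite{Wei06}.

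\subsection{Good places}
Let $\theta\in\Pi$. Call a finite place $v$ \emph{good} for $\theta$ if $T$ splits over $F_v$ and there is a Chevalley basis of $\g(J)\otimes F_v$, relative to $T$, with the following two properties. First, the associated hyperspecial subgroup $\cK\subseteq G_J(F_v)$ fixes $\theta$. Second, the associated hyperspecial subgroups of $G(F_v)$ and $S(F_v)$ are $K_{G,v}$ and $K_{S,v}$.

Good places exist. Indeed, choose a Chevalley basis over the splitting field of $T$. It has both properties at almost every place that splits completely in that field.

\subsection{The relation}
\begin{proposition}\label{prop:hecke}
If $v$ is good for $\theta$, then $\tau_G\theta=\tau_S\theta$.
\end{proposition}
\begin{proof}
It suffices to prove this for the spherical vector $\phi^0$ of $\Pi_v\subseteq I_v(5)$. Let $e_\alpha$ be the root vectors of the Chevalley basis, $x_\alpha$ the root subgroups, and $\cO$ the ring of integers of $F_v$. We view $I_v(5)$ as the space of locally constant functions $\phi$ on the orbit of the root vectors such that $\phi(ty)=|t|^{-5}\phi(y)$. The action is $(g\phi)(y)=\phi(g^{-1}y)$, and $\phi^0(y)=\|y\|^{-5}$ for the sup norm of the basis.

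Let $\ell_\alpha$ be the line spanned by $e_\alpha$ modulo $\varpi$, and let $\cK_\alpha$ be its stabilizer in $\cK$. These lines lie in a single finite $\cK$-orbit $\cX$. Let $\cK_1$ be the first congruence subgroup of $\cK$. Evaluation on vectors of norm one identifies $I_v(5)^{\cK_1}$ with the permutation representation $\C[\cX]$. By fact (2) of subsection \ref{subsec:padic},
\[\Pi_v^{\cK_1}=\mathbf 1\oplus\sigma,\]
where $\sigma$ is the reflection representation of the finite group $\cK/\cK_1$. The multiplicity of $\sigma$ in $\C[\cX]$ is the dimension of the $W(E_7)$-invariants in the reflection representation of $W$ \cite{CIK71}. This dimension is one.

Define a $\cK$-equivariant map $B:\C[\cX]\to\Pi_v^{\cK_1}\subseteq\C[\cX]$ by sending the point mass at $\ell_\alpha$ to
\[\phi_\alpha=\int_{\cK_\alpha}kt_\alpha\phi^0\,dk.\]
The map does not depend on $\alpha$, since the Weyl group has representatives in $\cK$. We have $t_\alpha^{-1}x_\beta(u)t_\alpha=x_\beta(\varpi^{(\beta,\alpha)}u)$. So in the Iwahori factorization of $\cK_\alpha$, every factor other than $x_{-\alpha}(\varpi\cO)$ fixes $t_\alpha\phi^0$. Hence
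\[\phi_\alpha=\int_\cO x_{-\alpha}(\varpi u)t_\alpha\phi^0\,du.\]
If $\alpha$ is a root of $G$, the elements $x_{-\alpha}(\varpi u)$ lie in $K_{G,v}$. Averaging over $K_{G,v}$ gives $\tau_G\phi^0=B(m_G)$, where $m_G$ is the uniform probability measure on $\cX_G=K_{G,v}\ell_\alpha$. Likewise $\tau_S\phi^0=B(m_S)$. We must show that $B\eta=0$ for $\eta=m_G-m_S$.

We first evaluate $B\eta$ at $e_\alpha$, for $\alpha$ a root of $G$. The group $S$ fixes $e_\alpha$, so $(\tau_S\phi^0)(e_\alpha)=1$. Let $Q$ be the Heisenberg parabolic of $G$ over $F_v$ that stabilizes $F_ve_\alpha$. The function $g\mapsto\phi^0(g^{-1}e_\alpha)$ is the spherical vector of $\Ind_Q^G(|\alpha|^5)$, and $|\alpha|^5=\delta_Q$. By \eqref{eq:lambda}, $(\tau_G\phi^0)(e_\alpha)=1$ as well. Since $B\eta$ is fixed by $K_{G,v}$, it vanishes on $\cX_G$. By symmetry it vanishes on $\cX_S$. Thus $\langle B\eta,\eta\rangle=0$ for the standard inner product on $\C[\cX]$.

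By Schur's lemma, $B=b_1\mathrm{pr}_{\mathbf 1}+b_\sigma\mathrm{pr}_\sigma$, where $b_1,b_\sigma$ are scalars and the $\mathrm{pr}$ are orthogonal projections. The total mass of $\eta$ is $0$, so $B\eta=b_\sigma\mathrm{pr}_\sigma\eta$. Therefore $b_\sigma\|\mathrm{pr}_\sigma\eta\|^2=0$, and $B\eta=0$.
\end{proof}

\section{Siegel--Weil Eisenstein series}\label{sec:eis}
We now study the Eisenstein series of the main theorem. We work with $G$; the same statements hold for $S$.

\subsection{The Laurent expansion}
Let $Q\in\cQ(G)$, and extend $\delta_Q$ to a right $K_G$-invariant function on $G(\A)$. For a smooth $f\in\Ind_{Q(\A)}^{G(\A)}(\delta_Q)$, set
\[\cE_Q(g,f,s)=\sum_{\gamma\in Q(F)\backslash G(F)}f(\gamma g)\delta_Q(\gamma g)^{s-1}.\]
The sum converges for $\mathrm{Re}(s)>1$ and continues meromorphically; see \cite{MW95}, and \cite{Lap08} for sections that are not $K_\infty$-finite. Let $v$ be a place as in subsection \ref{subsec:harmonic} at which $f$ is spherical.

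\begin{lemma}\label{lem:laurent}
There is a constant $\gamma_Q>0$ such that
\[\cE_Q(g,f,s)=\frac{r_Q(f)}{s-1}+\cE_Q(g,f)+O(s-1),\qquad r_Q(f)=\gamma_Q\int_{K_G}f(k)\,dk.\]
Moreover $\tau_G\,\cE_Q(\cdot,f)=\cE_Q(\cdot,f)+\kappa_Qr_Q(f)$.
\end{lemma}
\begin{proof}
For $f=\delta_Q$, Langlands' theory gives a simple pole with positive constant residue $\gamma_Q$; see \cite[\S2]{FMT89}. In general $|f|\ll\delta_Q$. Letting $s$ decrease to $1$ along the real axis shows that the pole is at most simple and that the residue is bounded.

The series is an eigenfunction of $\tau_G$ with eigenvalue $\lambda_Q(s)=1+\kappa_Q(s-1)+\cdots$. So the residue is fixed by $\tau_G$, and it is constant by Lemma \ref{lem:liouville}. Averaging over $K_G$ gives its value. The last assertion is the next term of the eigenvalue equation.
\end{proof}

We write $\cE_Q(g,\theta)$ and $r_Q(\theta)$ when $f=f_Q(\theta)$.

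\subsection{Constant terms}
Regard $\varphi=\cE_Q(\cdot,f)$ as an automorphic form on $L$ that does not depend on the second variable.

\begin{proposition}\label{prop:eistop}
Let $0\ne H\in\fa^+$ and $b=(2\rho_L,H)$. Every $H$-exponent of $\varphi$ is at most $b$. One has $\varphi_{H,b}=f$ if $H\in\R_{>0}\xi_Q$, and $\varphi_{H,b}=0$ otherwise.
\end{proposition}
\begin{proof}
Write $H=H_G+H_S$. If $H_G=0$, the only possible exponent is $0<b$. So assume that $H_G\ne0$. We use relative Weyl groups, and restrict all weights to $\fa$. Let $M$ be the Levi subgroup of $Q$, and $w_M$ the longest element of its Weyl group $W_M$. Put $2\rho_Q=\mu_{\xi_Q}$, so that $2\rho_Q-\rho_G=w_M\rho_G$.

The constant term of $\cE_Q(g,f,s)$ along the parabolic of $H_G$ is a sum of meromorphic terms indexed by minimal double coset representatives $w$; see \cite[II.1.7]{MW95} and \cite[\S3.3]{Pol23}. The term of $w$ is an eigenfunction of $e^{tH}$ with exponent $(w(2s\rho_Q-\rho_G)+\rho_G,H_G)$. Its Laurent coefficients at $s=1$ are thus generalized eigenfunctions with exponent
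\[(ww_M\rho_G+\rho_G,H_G)\le(2\rho_G,H_G)\le b.\]

Since $\rho_G$ and $\rho_S$ are regular, equality throughout forces $H_S=0$ and $ww_MH_G=H_G$. The stabilizer of $H_G$ is a proper standard parabolic subgroup of the Weyl group. The lengths of $w$ and $w_M$ add, so this stabilizer contains both $w$ and $W_M$. As $Q$ is maximal, we get $H\in\R_{>0}\xi_Q$ and $w=1$. In that case the term is $f\delta_Q^{s-1}$, whose value at $s=1$ is $f$.
\end{proof}

\section{Main theorems}\label{sec:main}
It remains to combine the growth estimates with the commutation relation.

\subsection{The general case}\label{subsec:general}
Fix $\theta\in\Pi$, and define a continuous function on $[G]\times[S]$ by
\[\Phi(g,h)=\theta(gh)-\cE_G(g,\theta)-\cE_S(h,\theta).\]

\begin{proposition}\label{prop:L1}
The function $\Phi$ is integrable on $[G]\times[S]$. Its integral over either factor converges absolutely everywhere, and is a continuous function of the other variable.
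\end{proposition}
\begin{proof}
Let $H_0\in\fa^+$ be a unit vector, and put $b=(2\rho_L,H_0)$. Apply Lemma \ref{lem:ray} to $\theta$ on $G_J$, and to each Eisenstein series on $L$. By Corollary \ref{cor:thetatop} and Proposition \ref{prop:eistop}, the hypothesis of that lemma holds, and the terms of exponent $b$ cancel in $\Phi$. After narrowing the cone around $H_0$, we obtain
\begin{equation}\label{eq:bound}
|\Phi(e^Hx)|\ll e^{(2\rho_L,H)-\epsilon|H|}
\end{equation}
on it, for some $\epsilon>0$, uniformly for $x$ in compact subsets of $L(\A)$. Finitely many such cones cover $\fa^+\setminus\{0\}$. So \eqref{eq:bound} holds on all of $\fa^+$.

By reduction theory \cite[I.2.1]{MW95}, $[L]$ is covered by a Siegel set. Its elements have the form $e^Hx$, with $H\in\fa^+$ and $x$ in a fixed compact set. The Haar measure in the variable $H$ is $e^{-(2\rho_L,H)}dH$. Thus \eqref{eq:bound} gives integrability. Taking $H$ in the chamber of one factor gives an integrable majorant on a Siegel set of that factor, locally uniformly in the other variable. This proves the remaining assertions.
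\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose a good place $v$ for $\theta$. The sections $f_Q(\theta)$ are then spherical at $v$. Put
\[a_G(\theta)=\sum_{Q\in\cQ(G)}\kappa_Qr_Q(\theta),\]
and define $a_S(\theta)$ in the same way. By Proposition \ref{prop:hecke} and Lemma \ref{lem:laurent},
\[\tau_G\Phi-\tau_S\Phi=a_S(\theta)-a_G(\theta).\]
Since $\Phi$ is integrable, the left side has integral $0$ over $[G]\times[S]$. Hence
\begin{equation}\label{eq:first}
a_G(\theta)=a_S(\theta),\qquad\tau_G\Phi=\tau_S\Phi.
\end{equation}
Set $D(g)=\int_{[S]}\Phi(g,h)\,dh$. Integrating the second identity over $[S]$ gives $\tau_GD=D$. By Proposition \ref{prop:L1} and Lemma \ref{lem:liouville}, $D$ is constant. Its value must be
\[c(\theta):=\int_{[G]\times[S]}\Phi(g,h)\,dg\,dh.\]
This is the first formula of the theorem, and the second follows by symmetry. Subtracting from the first formula its value at $g=1$ gives $I^{reg}(g,\theta)=\cE_G(g,\theta)-\cE_G(1,\theta)$.
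\end{proof}

The residues of the Eisenstein series are theta integrals too. This is the analogue of the classical first term identity.

\begin{corollary}\label{cor:first}
Let $v$ be good for $\theta$, and put $\theta'=\tau_S\theta-\theta$. Then $f_Q(\theta')=0$ for all $Q\in\cQ(G)\sqcup\cQ(S)$, and
\[\int_{[S]}\theta'(gh)\,dh=\sum_{Q\in\cQ(G)}\kappa_Q\Res_{s=1}\cE_Q(g,\theta,s),\]
the integral being absolutely convergent.
\end{corollary}
\begin{proof}
Viewed as functions on $L(\A)$, the sections satisfy $f_Q(\theta')=(\tau_S-1)f_Q(\theta)$. This vanishes for $Q\in\cQ(G)$ because $f_Q(\theta)$ does not depend on $h$. It vanishes for $Q\in\cQ(S)$ by \eqref{eq:lambda}. By Lemma \ref{lem:laurent}, $\theta'(gh)=(\tau_S-1)\Phi(g,h)+a_S(\theta)$. Integrate over $[S]$ and use \eqref{eq:first}.
\end{proof}

\subsection{The case of non-split $J$}\label{subsec:nonsplit}
Theorem \ref{thm:B} follows from Theorem \ref{thm:A} and the next statement, in which $G$ need only be quasi-split at one place.

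\begin{theorem}
Suppose that $G$ is quasi-split at some place $u\in\Sigma$, and let $\theta\in\Pi$. Then $f_Q(\theta)=0$ for all $Q\in\cQ(S)$ and for all non-Heisenberg $Q\in\cQ(G)$. Moreover $r_Q(\theta)=0$ for all $Q$, and $c(\theta)=0$.
\end{theorem}
\begin{proof}
Put $K=K_{G,u}$. The Lie algebra of $G(F_u)$ is $\so(4,4)$ or $\so(5,3)$. By Lemma \ref{lem:real},
\begin{equation}\label{eq:avg}
\int_K\theta(xk)\,dk=0\qquad\text{for all }x\in G_J(\A).
\end{equation}
This property passes to constant terms and to left translates, hence to each $f_R(\theta)$.

For $Q\in\cQ(S)$ and $R=R(\xi_Q)$, the value $f_R(\theta)(hk)=f_Q(\theta)(h)$ does not depend on $k\in K$. So $f_Q(\theta)=0$, and $\cE_S(h,\theta)=0$. For $Q\in\cQ(G)$, the flat extension of $f_Q(\theta)$ integrates to zero over every coset $gK$. The same then holds for each Laurent coefficient of its Eisenstein series. In particular $r_Q(\theta)=0$. Averaging the first formula of Theorem \ref{thm:A} over $g\in K$ now gives $c(\theta)=0$.

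Finally, let $Q$ be non-Heisenberg. The Levi subgroup of $R=R(\xi_Q)$ has type $D_7$, and its derived group has Lie algebra $\so(11,3)$ at $u$. By Lemma \ref{lem:real}, \eqref{eq:avg} also holds for a maximal compact subgroup $K'$ of that derived group. But $f_R(\theta)$ is constant on $K'$ by Proposition \ref{prop:CT}. So $f_R(\theta)(1)=0$ for every $\theta\in\Pi$. Translating $\theta$ gives $f_R(\theta)=0$.
\end{proof}

\subsection{The case of split $J$}\label{subsec:split}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Scale $\theta^0$ as in Lemma \ref{lem:positive}, and choose a good place for it. By Lemma \ref{lem:laurent}, $r_Q(\theta^0)>0$ for every $Q$, so every $\cE_Q(g,\theta^0,s)$ has a pole. As $\cQ(G)\neq\emptyset$, equations \eqref{eq:lambda} and \eqref{eq:first} give
\[a_S(\theta^0)=a_G(\theta^0)>0.\]

Suppose that $h\mapsto\theta^0(gh)$ were integrable for some $g$. Then $\cE_S(\cdot,\theta^0)$ would be integrable, by Theorem \ref{thm:A}. Integrating the identity $(\tau_S-1)\cE_S(\cdot,\theta^0)=a_S(\theta^0)$ would give $a_S(\theta^0)=0$, a contradiction.

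Next, suppose that a combination $\sum_Qy_Q\cE_Q(\cdot,\theta^0)$ is constant. Take its component with $H=\xi_Q$ and $b=(2\rho_L,\xi_Q)>0$. Proposition \ref{prop:eistop} gives $y_Qf_Q(\theta^0)=0$, so $y_Q=0$. This proves (1).

By Corollary \ref{cor:first}, the vector $\theta=a_G(\theta^0)^{-1}(\tau_S\theta^0-\theta^0)$ satisfies (2). Since $\tau_S$ is a finite average of translations by elements of $S(\A)$, every $S(\A)$-invariant linear map annihilates $\theta$. Its theta integral is $1$, which proves (3).
\end{proof}

\end{document}
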